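\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOP}{\textnormal{\textsc{LOP}}}
\newcommand{\sRA}{\textnormal{\textsc{StrongAvoid}}}
\newcommand{\LN}{\textnormal{\textsc{LeastNumber}}}
\newcommand{\sAvoid}{\mathsf{StrongAvoid}^{dt}}
\newcommand{\TFS}{\mathsf{TF}\Sigma_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Separations above TFNP from Counting Empty Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleming, G\'al, Imrek, and Marciot proved that the Linear Ordering Principle
has no efficient black-box reduction to Strong Avoid, the problem of finding an
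empty hole when $m$ pigeons are placed in $m+1$ holes. Their proof passes
through a $\Sigma_2$ version of Sherali-Adams and a covering problem for
permutations. We give a direct proof that takes less than a page and uses no
proof complexity. Take the total order on which a reduction leaves the most
holes empty, and move three random elements to the front. For some outcome even
more holes are empty, a contradiction. This gives a linear lower bound on the
depth of the reduction, for any number of pigeons.

The same lemma recovers their linear $\Sigma_2$-Sherali-Adams degree bound in a
few lines. The same counting shows that Least Number does not reduce to Strong
Avoid either, which they left open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}

The class $\TFS$ consists of the total search problems whose solutions can be
checked in $\mathsf{coNP}$. It is the natural home of explicit construction
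problems, many of which amount to finding a point outside the range of a given
map \cite{KKMP21,Korten21}. The hardest form of this task has only one point to
spare.

\paragraph{Strong Avoid.} The input is a map $C:[m]\to[m+1]$ from pigeons to
holes. Find a hole that receives no pigeon.

\medskip\noindent
Kleinberg, Korten, Mitropolsky, and Papadimitriou \cite{KKMP21} found that many
natural problems in $\TFS$ reduce to $\sRA$, and asked whether some do not. One
candidate was the following problem, studied by Korten and Pitassi \cite{KP24}.

\paragraph{Linear Ordering Principle (\LOP).} The input is a binary relation
$\prec$ on $[n]$. Find an element that precedes all others, or at most three
elements witnessing that $\prec$ is not a strict total order.

\medskip\noindent
Fleming, G\'al, Imrek, and Marciot \cite{FGIM26} answered the question in the
black-box setting. Write $\sAvoid$ for the class of problems with efficient
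decision tree reductions to $\sRA$.

\begin{theorem}[\cite{FGIM26}]\label{thm:main}
$\LOP\notin\sAvoid$.
\end{theorem}

Our main contribution is a short proof of this theorem from the definitions. It
is contained in Section~\ref{sec:lop} and uses only a union bound and linearity
of expectation.

Nothing is lost quantitatively. In \cite{FGIM26} the separation is deduced from
a $\Sigma_2$-pseudo-expectation of degree $n/400-1$, an obstruction that does
not depend on the size of the reduction. We show directly that a reduction with
any number of pigeons needs depth greater than $(n-3)/18$
(Theorem~\ref{thm:depth}). We also recover the pseudo-expectation, with degree
$\lfloor(n-3)/36\rfloor$ (Theorem~\ref{thm:pe}).

The method extends to an easier problem, considered by Thapen \cite{Thapen24},
which reduces to $\LOP$.

\paragraph{Least Number.} The input is a string $x\in\{0,1\}^n$. Find the first
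position holding a $1$, or answer $\bot$ if there is none.

\begin{theorem}\label{thm:ln}
$\LN\notin\sAvoid$.
\end{theorem}

\noindent This settles the first open problem of \cite{FGIM26}.

\subsection{Technical Highlights}

The proof in \cite{FGIM26} has several stages. A reduction is converted into a
$\Sigma_2$-Sherali-Adams refutation using \cite{FIM25}. Each weakened axiom is
put into a normal form, and normalized again after multiplication by a conical
junta. Finally, an extremal bound on three-dimensional arrays and a double count
over permutations show that the uniform distribution on orders is a
pseudo-expectation. We need none of these stages.

\subsubsection*{Three Moves to the Front}
Suppose that a hole is empty under an order $\pi$, so that the reduction reads
the minimum of $\pi$ off this hole with a few queries. If we move an element
that these queries miss to the front, the answer becomes wrong, so some pigeon
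must enter the hole. If we move three random elements, each of them is likely to
bring its own pigeon, and the hole receives at least two pigeons on average.

\subsubsection*{An Extremal Order}
Every pigeon that joins an occupied hole costs an empty hole elsewhere. So if
$e$ formerly empty holes receive $2e$ pigeons, then at least $e+1$ other holes
are empty. This is impossible when $\pi$ already has the largest number of empty
holes. Because we argue from a single extremal order, we never have to count
permutations.

\subsection{Related Works}

The closest work is \cite{FGIM26}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. The idea of placing three elements ahead of
the minimum, each with its own accepting term, is theirs: it underlies their
\emph{hitting triples}, and they also observed that pairs fall just short. What
we add is the extremal argument, which removes the proof system, and the
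analysis by independent random moves, which removes the normal forms and the
double counting.

The uniform distribution on total orders was used against ordinary
Sherali-Adams by Dantchev, Martin, and Rhodes \cite{DMR09}. The block-by-block
doubling in our proof of Theorem~\ref{thm:ln} follows the pattern of Beigel's
weight lower bound for perceptrons computing ODD-MAX-BIT \cite{Beigel94}.
Stagewise growth also drives the unary Sherali-Adams lower bound of G\"o\"os et
al.\ \cite{GHJ24}. In the direction opposite to Theorem~\ref{thm:main}, Korten
and Pitassi \cite{KP24} showed that $\sRA$ has no efficient black-box reduction
to $\LOP$.

\section{Preliminaries on Black-Box \texorpdfstring{$\TFS$}{TFSigma2}}
\label{sec:prelim}

A black-box reduction, or \emph{formulation}, from a search problem $R$ to a
search problem $S$ maps each input $x$ of $R$ to an input $f(x)$ of $S$. Every
solution $y$ of $f(x)$ must yield a solution $g_y(x)$ of $x$. Each bit of $f$
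and each function $g_y$ is computed by a decision tree. The formulation is
\emph{efficient} if the depth of these trees and the logarithm of the length of
$f(x)$ are polylogarithmic in the length of $x$. For $S=\sRA$ it is convenient
to have one tree per pigeon.

\begin{definition}\label{def:red}
An \emph{$(m,d)$-reduction} from $R$ to $\sRA$ consists of decision trees
$C_1,\dots,C_m$ with values in $[m+1]$ and decision trees $g_1,\dots,g_{m+1}$,
all of depth at most $d$, with the following property. If a hole $y$ is
\emph{empty under $x$}, meaning that $C_p(x)\neq y$ for all $p$, then $g_y(x)$
is a solution of $R$ on $x$.
\end{definition}

The hole of a pigeon is described by $\lceil\log_2(m+1)\rceil$ bits of $f(x)$,
and we can run their trees one after another. Hence an efficient formulation
gives an $(m,d)$-reduction in which both $d$ and $\log m$ are polylogarithmic.

A \emph{term} is a conjunction of literals, and its \emph{width} is the number
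of literals. For a list $W$ of terms, possibly with repetitions, $W(x)$ denotes
the number of entries that $x$ satisfies. Given a reduction, let $W_y$ list all
root-to-leaf paths of $C_1,\dots,C_m$ that output $y$, each read as a term of
width at most $d$. An input follows exactly one path in each tree, so
\[
  W_y(x)=\text{the number of pigeons in hole $y$ under $x$}.
\]

\section{Separating LOP from Strong Avoid}\label{sec:lop}

\begin{theorem}\label{thm:depth}
If $n\ge 18d+3$, then there is no $(m,d)$-reduction from $\LOP$ on $[n]$ to
$\sRA$, for any $m$.
\end{theorem}

Theorem~\ref{thm:main} follows, since an efficient formulation would give
$d=\polylog(n)$.

The input of $\LOP$ consists of bits $x_{i,j}$ indicating whether $i\prec j$. We
only use inputs that are total orders, on which the unique solution is the first
element. A term \emph{mentions} the indices $i,j$ of each variable $x_{i,j}$
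that it contains. Its value on a total order depends only on how the mentioned
elements are ordered among themselves. Let $\pi^a$ be the order $\pi$ with the
element $a$ moved to the front, and let $\pi^{abc}=((\pi^a)^b)^c$.

\begin{lemma}\label{lem:three}
Let $n\ge 9k+3$, and let $W$ be a list of terms, each mentioning at most $k$
elements. Let $\pi$ be a total order such that $W(\pi)=0$, and
$W(\pi^a)\ge1$ for all but at most $k+1$ elements $a$. Then, for independent
uniform $a,b,c\in[n]$,
\[
  \E\big[W(\pi^{abc})\big]\ge 2 .
\]
\end{lemma}

\begin{proof}
For each element $v$ with $W(\pi^v)\ge1$, fix an entry $w_v$ of $W$ that $\pi^v$
satisfies. Since $\pi$ does not satisfy $w_v$, this term mentions $v$.

Call the draw $a$ \emph{good} if $w_a$ is defined and mentions neither $b$ nor
$c$. Define goodness of the draws $b$ and $c$ symmetrically. By independence and
a union bound, each draw fails to be good with probability at most
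\[
  \frac{k+1}{n}+\frac kn+\frac kn\le\frac13 ,
\]
so the expected number of good draws is at least $2$.

If a draw $v$ is good, the other two moves do not affect the relative order of
the elements that $w_v$ mentions, so $\pi^{abc}$ satisfies $w_v$. Two good draws
$v,v'$ give different terms, because $w_v$ mentions $v$ and $w_{v'}$ does not.
Thus $W(\pi^{abc})$ is at least the number of good draws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Suppose that a reduction exists. Choose a total order $\pi$ under which the set
$Y$ of empty holes is as large as possible, and let $u$ be its first element.

Fix $y\in Y$, so that $W_y(\pi)=0$ and $g_y(\pi)=u$. Let $a\ne u$ be an element
not mentioned by the path that $\pi$ follows in $g_y$. Then $\pi^a$ follows the
same path, and $g_y(\pi^a)=u$. But the only solution on $\pi^a$ is $a$, so $y$
is not empty under $\pi^a$. That is, $W_y(\pi^a)\ge1$ for all but at most $2d+1$
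elements $a$. Lemma~\ref{lem:three} with $k=2d$ gives
$\E[W_y(\pi^{abc})]\ge2$.

Summing over $y\in Y$, we find $a,b,c$ such that $\pi^{abc}$ puts at least
$2|Y|$ pigeons into the holes of $Y$. The other $m+1-|Y|$ holes then share at
most $m-2|Y|$ pigeons, so at least $|Y|+1$ of them are empty. This contradicts
the choice of $\pi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remaining sections are
further applications of the argument.

\section{The Sherali-Adams Lower Bound}\label{sec:sa}

We now recover the stronger statement behind the original proof
\cite[Theorem~4.1]{FGIM26}. The unsatisfiable formula for $\LOP$ has an axiom
$M_u=\bigvee_{j\ne u}x_{j,u}$ for each $u\in[n]$, saying that $u$ is not first.
Its other axioms hold in every total order. A \emph{$\Sigma_2$-weakening} of an
axiom is any DNF that the axiom implies. We identify a DNF with its list of
terms $W$ and encode it by the inequality $W-1\ge0$. A \emph{conical junta} is a
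nonnegative combination of terms.

A \emph{$\Sigma_2$-Sherali-Adams refutation} is an identity
\[
  \sum_i (W_i-1)\,\mathcal J_i+\mathcal J=-1
\]
on the Boolean cube, where the $W_i$ are weakenings of axioms and
$\mathcal J_i,\mathcal J$ are conical juntas. We say that it has degree at most
$d$ if all terms of $W_i$, $\mathcal J_i$ and $\mathcal J$ have width at most
$d$. (The two factors are bounded separately, as in the proof in
\cite{FGIM26}.) A linear functional is a degree-$d$
\emph{$\Sigma_2$-pseudo-expectation} if it maps $1$ to $1$ and is nonnegative on
$t$ and on $(W-1)t$, for all terms $t$ and weakenings $W$ of width at most $d$.
Applying such a functional to the identity shows that there is no refutation of
degree $d$, of any size.

\begin{theorem}\label{thm:pe}
If $n\ge36d+3$, then expectation over a uniformly random total order is a
degree-$d$ $\Sigma_2$-pseudo-expectation for $\LOP$.
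\end{theorem}

\begin{proof}
Only the condition on $\varphi=(W-1)t$ needs proof. If every total order
satisfies $W$, then $\varphi\ge0$ on all orders. So let $W$ be a weakening of
$M_u$. Write $\varphi=\varphi^+-\varphi^-$ for the positive and negative parts.
Then $\varphi^-$ is the indicator of the event that $t=1$ and $W=0$. Let $V$
list the terms $t\wedge w$ for $w\in W$. Each mentions at most $4d$ elements,
and $\varphi^+\ge\varphi=V-t\ge V-1$.

Suppose that $\varphi^-(\pi)=1$, so that $V(\pi)=0$. If $a\neq u$ is not
mentioned by $t$, then $\pi^a$ satisfies both $t$ and $M_u$, and hence
$V(\pi^a)\ge1$. Lemma~\ref{lem:three} with $k=4d$ gives
$\E[V(\pi^{abc})]\ge2$. Therefore, for every order $\pi$,
\[
  \E_{a,b,c}\big[\varphi^+(\pi^{abc})\big]\ge\varphi^-(\pi).
\]
Moving a random element to the front preserves the uniform distribution, because
each order equals $\pi^a$ for exactly $n$ pairs $(\pi,a)$. Averaging over $\pi$
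thus gives $\E[\varphi^+]\ge\E[\varphi^-]$, that is, $\E[\varphi]\ge0$.
\end{proof}

The covering problem of \cite{FGIM26} is the case $t=1$. Suppose that the orders
not starting with $1$ are covered by $s$ sets, each prescribing the relative
order of $k$ elements, and let $W$ list the corresponding terms. The proof
above, with $V=W$, gives $s/k!=\E[W]\ge1$ whenever $n\ge9k+3$. So $k!$ sets are
necessary for all $k\le(n-3)/9$, where the earlier range was $k\le n/100$.

\section{Separating Least Number from Strong Avoid}\label{sec:ln}

An order always has room for a new minimum, but a string can acquire an earlier
first $1$ only a limited number of times. We therefore replace the extremal
choice by an iteration in which the number of empty holes doubles at each step.

\begin{theorem}\label{thm:tradeoff}
Let $d\ge1$. Every $(m,d)$-reduction from $\LN$ on $n$ bits to $\sRA$ has
$m+1\ge2^{\lfloor n/(16d)\rfloor}$.
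\end{theorem}

Theorem~\ref{thm:ln} follows, since $d$ and $\log m$ cannot both be
polylogarithmic in $n$.

\begin{proof}
Let $r=\lfloor n/(16d)\rfloor$, and split the first $16dr$ positions into
consecutive blocks $B_1,\dots,B_r$ of length $16d$. We show that if $x$ is zero
on $B_1,\dots,B_j$ and has $e$ empty holes, then some $x'$ that is zero on
$B_1,\dots,B_{j-1}$ has more than $2e$ empty holes. The all-zero string has at
least one empty hole, so applying this for $j=r,\dots,1$ proves the theorem.

Write $x^a$ for $x$ with position $a$ set to $1$. Obtain $x'$ from $x$ by
setting four independent uniform positions of $B_j$ to $1$. Fix a hole $y$ that
is empty under $x$. Then $g_y(x)$ is $\bot$ or a position after $B_j$. If
$a\in B_j$ is not queried by $g_y$ on $x$, then $g_y(x^a)=g_y(x)$, whereas the
only solution on $x^a$ is $a$. So $x^a$ satisfies some entry $w_a$ of $W_y$.
This term reads position $a$, since $x$ does not satisfy it.

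Call a draw $a$ \emph{good} if $g_y$ does not query it on $x$ and $w_a$ reads
none of the other three draws. Each draw is good with probability at least
$1-(d+3d)/(16d)=3/4$. For a good draw $a$, the strings $x'$ and $x^a$ agree on
the positions read by $w_a$, so $x'$ satisfies $w_a$. Different good draws give
different terms, as in Lemma~\ref{lem:three}. Hence $\E[W_y(x')]\ge3$.

Summing over $y$, some $x'$ puts at least $3e$ pigeons into the $e$ holes that
were empty under $x$. The other $m+1-e$ holes share at most $m-3e$ pigeons, so
at least $2e+1$ of them are empty.
\end{proof}

The bound is tight up to the constant in the exponent, as one sees by turning
the exponential-size refutation of $\LN$ in \cite{FGIM26} into a reduction.
Split the input into $r=\lceil n/d\rceil$ consecutive blocks of length at most
$d$. Give block $j$ a set $H_j$ of $2^{r-j}$ holes, each with its own pigeon,
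and add one hole $\bot$. If block $j$ is zero, its pigeons stay in their own
holes. Otherwise they move, by a fixed bijection, onto
$H_{j+1}\cup\dots\cup H_r\cup\{\bot\}$. A hole of $H_j$ is empty only if block
$j$ is the first nonzero block, and $\bot$ is empty only if the input is zero.
In either case at most $d$ queries find the answer, so this is a
$(2^r-1,d)$-reduction.

\section{Open Problems}

\paragraph{The Covering Threshold.} Covers by fewer than $k!$ sets do not exist
for $k\le(n-3)/9$, and it is noted in \cite{FGIM26} that they do exist for
$k=n/2$. Where is the threshold?

\paragraph{Sums of Squares.} Potechin \cite{Potechin20} showed that the
sum-of-squares degree of the ordering principle is $n^{1/2\pm o(1)}$. Does his
lower bound survive $\Sigma_2$-weakening? Our argument bounds a sum from below by
keeping a few of its nonnegative terms, so it does not apply directly to squares.

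\end{document}
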